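\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ie}{\widetilde{I}_e(f)}

\begin{document}

\title[The trichotomy for $I(f)$ in $\C^*$]{An elementary proof of the connectivity trichotomy for the escaping set in the punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental self-map of $\C^*=\C\setminus\{0\}$. Evdoridou, Mart\'i-Pete and Sixsmith showed that the escaping set $I(f)$ has one or infinitely many components, that every component of $I(f)\cup\{0,\infty\}$ contains $0$ or $\infty$, and that the same holds for each little escaping set. We give a short, self-contained proof in which the deepest tool is Montel's theorem. It does not use the fast escaping set, harmonic measure or Baker's theorem on the connectivity of Fatou components. As a by-product, the spherical distances between an interior orbit of a wandering domain and almost any boundary orbit are square summable.
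\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a \emph{transcendental self-map of} $\C^*:=\C\setminus\{0\}$, that is, a holomorphic map $f:\C^*\to\C^*$ with essential singularities at both $0$ and $\infty$. The \emph{Fatou set} $F(f)$ is the largest open subset of $\C^*$ on which the iterates $f^n$ form a normal family, and the \emph{Julia set} is $J(f):=\C^*\setminus F(f)$. Since $f$ is continuous and open, both sets are \emph{completely invariant}: they contain $z$ exactly when they contain $f(z)$. The components of $F(f)$ are the \emph{Fatou components}. Such a component $U$ is a \emph{wandering domain} if the sets $f^n(U)$, $n\geqslant0$, lie in distinct Fatou components.

For transcendental entire functions, the general study of the set $I(f)$ of points whose orbits tend to $\infty$ began with Eremenko \cite{Ere89}. Rippon and Stallard \cite[Corollary~5.1 and Theorem~4.1]{RS11a} proved that this set has one or infinitely many components, and that it becomes connected when $\infty$ is added. Mart\'i-Pete, Rempe and Waterman \cite{MRW25} have since shown that it can nevertheless have bounded components.

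In the punctured plane, the \emph{escaping set} is
\[
I(f):=\{z\in\C^* : \text{the sequence } (f^n(z)) \text{ has no limit point in } \C^*\}.
\]
Following Mart\'i-Pete \cite{Mar18}, one assigns to $z\in I(f)$ its \emph{essential itinerary}, the sequence in $\{0,\infty\}^{\N_0}$ whose $n$th term is $\infty$ if $|f^n(z)|>1$, and $0$ otherwise. Given $e\in\{0,\infty\}^{\N_0}$, the \emph{little escaping set} $I_e(f)$ consists of the escaping points whose essential itinerary $e'$ satisfies $\sigma^\ell(e')=\sigma^k(e)$ for some $k,\ell\geqslant0$, where $\sigma$ is the shift. Requiring $k=\ell$ gives the \emph{immediate little escaping set} of \cite{EMS19}. In terms of the spherical distance $d$, this is
\[
\Ie=\{z\in\C^* : d(f^n(z),e_n)\to0 \text{ as } n\to\infty\}.
\]
The sets $I(f)$ and $I_e(f)$ are completely invariant, contain $\Ie$, and are unions of immediate little escaping sets.

Our goal is a simpler proof of the following two theorems of Evdoridou, Mart\'i-Pete and Sixsmith \cite[Theorems~1.1 and~1.2]{EMS19}.

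\begin{theorem}\label{thm:one}
Let $f$ be a transcendental self-map of $\C^*$, and let $X$ be $I(f)$ or one of the sets $I_e(f)$. If $X$ is disconnected, then it has infinitely many components.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $f$ and $X$ be as in Theorem~\ref{thm:one}. If $X\cup\{0,\infty\}$ is disconnected, then it has exactly two components, and these contain $0$ and $\infty$, respectively. When $X=I(f)$, each of the two components meets $I_e(f)$ for every $e\in\{0,\infty\}^{\N_0}$.
\end{theorem}

Thus the numbers of components of $I(f)\cup\{0,\infty\}$ and of $I(f)$ form one of the pairs $(1,1)$, $(1,\infty)$ and $(2,\infty)$. Examples of all three cases can be found in \cite[Section~4]{EMS19}.

The proofs in \cite{EMS19} rest on Mart\'i-Pete's theory of the little fast escaping sets: each of these meets $J(f)$, has $J(f)$ as its boundary, and has only unbounded components \cite[Theorems~1.1, 1.3 and~1.5]{Mar18}. For wandering domains they also use a harmonic measure lemma of Osborne and Sixsmith \cite[Lemma~4.1]{OS16}, together with a theorem of Baker \cite{Bak87} that reduces matters to simply connected domains.

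We keep the outline of those proofs, which is due to Rippon and Stallard \cite{RS11a}, but need none of the results just listed. The main task is to show that an open set with compact closure in $\C^*$ that meets $\Ie$ has a boundary point in $\Ie$. If the set meets $J(f)$, then we iterate it, cut each image along the unit circle, and keep the part on the side prescribed by $e$. Otherwise the problem reduces to a wandering domain. Its images have finite total spherical area, and an explicit harmonic function, to which we apply the minimum principle, provides the boundary point. The sources of the individual ideas are indicated where they are used.

Integrating the same harmonic function recovers and sharpens \cite[Theorem~1.3]{EMS19}, which is the last assertion below.

\begin{theorem}\label{thm:three}
Let $U$ be a wandering domain of a transcendental self-map $f$ of $\C^*$, let $z_0\in U$, and let $\omega$ be the harmonic measure of $U$ at $z_0$. Then
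\[
\int_{\partial U}\sum_{n=1}^\infty d(f^n(\zeta),f^n(z_0))^2\,d\omega(\zeta)<\infty.
\]
In particular, if $U\subseteq\Ie$, then $\partial U$ meets $\Ie$, and $\omega$-almost every point of $\partial U$ lies in $\Ie\subseteq I_e(f)$.
\end{theorem}

\begin{remark}
For entire functions, the terms of this series are known to tend to zero almost everywhere \cite[Theorem~1.11]{MRW25}; see also the related results on the spherical metric in \cite[Section~9]{BEFRS24}. Theorem~\ref{thm:three} is not needed for Theorems~\ref{thm:one} and~\ref{thm:two}.
\end{remark}

\medskip
\noindent\textbf{Structure.} Section~\ref{sec:one} contains a covering lemma and the proof of Theorem~\ref{thm:one}. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}, and Theorem~\ref{thm:three} in Section~\ref{sec:three}.

\medskip
\noindent\textbf{Notation.} From now on, $f$ is a transcendental self-map of $\C^*$ and $e\in\{0,\infty\}^{\N_0}$ is arbitrary, where $\N_0=\{0,1,2,\dots\}$. Closures and boundaries are taken in $\C^*$, and a set is \emph{bounded in} $\C^*$ if its closure is compact. The unit circle $\T$ divides $\C^*$ into $S_0:=\{0<|z|<1\}$ and $S_\infty:=\{|z|>1\}$. For $r>2$, we put
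\begin{gather*}
B(r):=\{1/r\leqslant|z|\leqslant r\},\\
A_0(r):=\{1/r\leqslant|z|\leqslant 2/r\},\qquad A_\infty(r):=\{r/2\leqslant|z|\leqslant r\},
\end{gather*}
so that $A_s(r)\subseteq B(r)\cap S_s$ for $s\in\{0,\infty\}$.

\section{Components of the escaping set}\label{sec:one}

In this section we deduce Theorem~\ref{thm:one} from the following existence statement; compare \cite[Theorem~1.1]{Mar18}.

\begin{proposition}\label{prop:exist}
The set $\Ie\cap J(f)$ accumulates at both $0$ and $\infty$.
\end{proposition}

We start with two consequences of Montel's theorem, which says that a family of holomorphic functions omitting $0$ and $1$ is normal. Part~(a) is a weak form of the classical blowing-up property \cite{Rad53}. Annulus coverings such as~(b) are used in \cite[Section~4]{Mar18}. We obtain ours by the rescaling in Montel's proof of Picard's theorem, as is done for a related result in \cite[Section~3]{NS19}.

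\begin{lemma}\label{lem:cover}
\leavevmode
\begin{enumerate}
\item[(a)] If an open set $G\subseteq\C^*$ meets $J(f)$, and $K\subseteq\C^*$ is compact, then $f^N(G)\supseteq K$ for some $N\in\N$.
\item[(b)] There is $R>2$ such that $f(A_s(r))\supseteq B(2r)$ for all $r\geqslant R$ and $s\in\{0,\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If not, choose $w_n\in K\setminus f^n(G)$ for each $n$. The functions $f^n/w_n$ omit $0$ and $1$ in $G$, so they form a normal family there. Since $K$ is a compact subset of $\C^*$, so do the functions $f^n$, which is a contradiction.

(b) By considering also $f(1/z)$, it is enough to treat $s=\infty$. If the claim fails, then there are $r_k\to\infty$ and $w_k\in B(2r_k)\setminus f(A_\infty(r_k))$. The functions $f(r_kz)/w_k$ omit $0$ and $1$ in $\{1/2<|z|<1\}$, so a subsequence converges locally uniformly to a holomorphic function or to $\infty$. Along this subsequence, either these functions or their reciprocals are uniformly bounded on $\{|z|=3/4\}$. As $|w_k|^{\pm1}\leqslant2r_k$, one of $f$ and $1/f$ is $O(r_k)$ on the circles $\{|z|=3r_k/4\}$. By Cauchy's estimates, its Laurent coefficients of index at least $2$ vanish. Hence $f$ is meromorphic at $\infty$, which is a contradiction.
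\end{proof}

We fix $R$ as in (b), and so large that $f(\T)\subseteq B(R)$. Coverings are turned into orbits by a standard observation; see, for example, \cite[Lemma~1]{RS11b}.

\begin{lemma}\label{lem:chain}
Suppose that $K_n\subseteq\C^*$, $n\in\N_0$, are non-empty compact sets with $K_{n+1}\subseteq f(K_n)$. Then some point $z$ satisfies $f^n(z)\in K_n$ for all $n\in\N_0$.
\end{lemma}

\begin{proof}
The sets $\{z\in K_0: f^j(z)\in K_j \text{ for } j\leqslant n\}$ are non-empty, compact and nested, so they have a common point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
By Lemma~\ref{lem:cover}(b), $f^n(B(R))\supseteq B(2^nR)$ for all $n$. So no subsequence of $(f^n)$ or of $(1/f^n)$ is uniformly bounded on the compact connected set $B(R)$, which must therefore meet $J(f)$. Since $J(f)$ is completely invariant, Lemma~\ref{lem:cover}(b) now gives
\[
f\bigl(A_s(r)\cap J(f)\bigr)\supseteq B(2r)\cap J(f)\neq\emptyset,\quad\text{for } r\geqslant R \text{ and } s\in\{0,\infty\}.
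\]
Hence, for each $r\geqslant R$, Lemma~\ref{lem:chain} applies to the sets $A_{e_n}(2^nr)\cap J(f)$ and yields a point of $\Ie\cap J(f)$ in $A_{e_0}(r)$. Changing the term $e_0$ does not change $\Ie$, so there are such points in both $A_0(r)$ and $A_\infty(r)$.
\end{proof}

The remaining step is that of \cite[Theorem~5.2]{RS11a} and \cite[Theorem~2.1]{EMS19}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Assume that $X$ has finitely many components, so that each is open in $X$. By Proposition~\ref{prop:exist}, one of them, $X_1$ say, meets $J(f)$. Write $X_1=G\cap X$ with $G\subseteq\C^*$ open. Given $a,b\in X$, Lemma~\ref{lem:cover}(a) provides $N$ with $a,b\in f^N(G)$. Since $X$ is completely invariant, $f^N(G)\cap X=f^N(X_1)$, and this is a connected subset of $X$ containing $a$ and $b$. Thus $X$ is connected.
\end{proof}

\section{Components of the escaping set with zero and infinity added}\label{sec:two}

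In this section we deduce Theorem~\ref{thm:two} from the following result.

\begin{proposition}\label{prop:boundary}
Let $G$ be an open set that is bounded in $\C^*$. If $G$ meets $\Ie$, then so does $\partial G$.
\end{proposition}

Note that if $W$ is open and bounded in $\C^*$, then so is $f^n(W)$, and its closure is $f^n(\overline W)$. Consequently,
\begin{equation}\label{eq:open}
\partial f^n(W)\subseteq f^n(\partial W),\quad\text{for } n\in\N_0.
\end{equation}

We first treat sets that meet the Julia set. For entire functions, Rippon and Stallard \cite[Lemma~4.1]{RS11a} do this by following the outer boundaries of the images; see also Dom\'inguez \cite{Dom98}. We adapt their argument, cutting along $\T$ at each step in order to prescribe the itinerary.

\begin{lemma}\label{lem:julia}
Let $G$ be an open set that is bounded in $\C^*$ and meets $J(f)$. Then $\partial G$ meets $\Ie$.
\end{lemma}

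\begin{proof}
By Lemma~\ref{lem:cover}(a), there is $N$ such that $V_0:=f^N(G)$ contains $B(R)$. For $n\in\N_0$, define
\[
V_{n+1}:=f(V_n\cap S_{e_{N+n}})\quad\text{and}\quad K_n:=\partial V_n\cap S_{e_{N+n}}.
\]
By induction and Lemma~\ref{lem:cover}(b), $V_n$ is open, is bounded in $\C^*$ and contains $B(2^nR)$. So the compact set $\partial V_n$ avoids $\T$ and meets both $S_0$ and $S_\infty$, and hence $K_n$ is compact and non-empty. The boundary of $V_n\cap S_{e_{N+n}}$ lies in $K_n\cup\T$, so \eqref{eq:open} gives
\[
\partial V_{n+1}\subseteq f(K_n)\cup f(\T).
\]
As $f(\T)\subseteq B(R)\subseteq V_{n+1}$, it follows that $K_{n+1}\subseteq f(K_n)$. Also $K_0\subseteq f^N(\partial G)$, by \eqref{eq:open}. Lemma~\ref{lem:chain} therefore provides $\zeta\in\partial G$ with
\[
f^{N+n}(\zeta)\in K_n\subseteq S_{e_{N+n}}\setminus B(2^nR),\quad\text{for } n\in\N_0,
\]
and so $\zeta\in\Ie$.
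\end{proof}

Next we turn to wandering domains. The following lemma is a non-sharp form of the area inequality of Alexander, Taylor and Ullman \cite{ATU72}. The idea of proving it with the Cauchy transform is Alexander's \cite{Ale73}, and the sharp bound for that transform, which we do not need, is due to Ahlfors and Beurling \cite{AB50}.

\begin{lemma}\label{lem:area}
Let $\Omega$ be a bounded open subset of $\C$ with area $a$, and let $c\in\Omega$. There is a continuous function $v:\C\to\R$, harmonic in $\Omega$, such that
\[
v(c)=9a\quad\text{and}\quad v(w)\geqslant|w-c|^2,\quad\text{for } w\in\C.
\]
\end{lemma}

\begin{proof}
Let $m$ denote area measure, and put
\[
T(w):=\frac1\pi\int_\Omega\frac{dm(t)}{w-t}.
\]
This function is continuous, being the convolution of a locally integrable function with a bounded function of compact support. Treating $|t-w|<\sqrt a$ and $|t-w|\geqslant\sqrt a$ separately, we find that
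\[
|T(w)|\leqslant\frac1\pi\Bigl(2\pi\sqrt a+\frac{a}{\sqrt a}\Bigr)\leqslant3\sqrt a.
\]
If $w$ lies in an open disc $D\subseteq\Omega$ with centre $p$, then integration over circles about $p$ shows that $D$ contributes $|w-p|^2/(w-p)=\overline{w-p}$ to $T(w)$. The contribution of $\Omega\setminus D$ is holomorphic in $D$. Hence $\overline{w-c}-T(w)$ is holomorphic in $\Omega$, and
\[
v(w):=9a+2\operatorname{Re}\Bigl((w-c)\bigl(\overline{w-c}-T(w)\bigr)\Bigr)
\]
is harmonic there. Finally, $v(c)=9a$ and
\[
v(w)-|w-c|^2\geqslant9a+|w-c|^2-6\sqrt a\,|w-c|=\bigl(|w-c|-3\sqrt a\bigr)^2\geqslant0.\qedhere
\]
\end{proof}

We now add these functions along the orbit of a wandering domain.

\begin{lemma}\label{lem:wander}
Let $U$ be a wandering domain of $f$, let $z_0\in U$, and put
\[
Q_N(z):=\sum_{n=1}^N d(f^n(z),f^n(z_0))^2,\quad\text{for } N\in\N.
\]
There are a constant $C$ and bounded continuous functions $u_N:\overline U\to\R$, harmonic in $U$, such that $Q_N\leqslant u_N$ on $\overline U$ and $u_N(z_0)\leqslant C$, for all $N\in\N$.
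\end{lemma}

\begin{proof}
Choose $\rho>0$ with $\{|z-z_0|<\rho\}\subseteq U$. The sets $f^n(U)$, $n\geqslant1$, avoid this disc and each other. So the functions $g_n:=1/(f^n-z_0)$ are holomorphic in $U$, continuous on $\overline U$ and bounded there by $1/\rho$, and the open sets $g_n(U)$ are pairwise disjoint. Their areas $a_n$ therefore satisfy $\sum_n a_n\leqslant\pi/\rho^2$.

Let $v_n$ be given by Lemma~\ref{lem:area} with $\Omega=g_n(U)$ and $c=g_n(z_0)$. The M\"obius map $w\mapsto z_0+1/w$ is Lipschitz from the Euclidean to the spherical metric, with constant $L$ say. Thus
\[
d(f^n(z),f^n(z_0))^2\leqslant L^2|g_n(z)-g_n(z_0)|^2\leqslant L^2v_n(g_n(z)),\quad\text{for } z\in\overline U.
\]
We can take $u_N:=L^2\sum_{n=1}^Nv_n\circ g_n$ and $C:=9\pi L^2/\rho^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
By Lemma~\ref{lem:julia}, we may assume that $G\subseteq F(f)$. Take $z_0\in G\cap\Ie$, and let $U$ be the Fatou component containing $z_0$. Put $\phi_n:=f^n$ if $e_n=0$, and $\phi_n:=1/f^n$ if $e_n=\infty$. These functions have no zeros, form a normal family in $U$, and tend to $0$ at $z_0$. By Hurwitz's theorem, all their limit functions in $U$ vanish identically, and so $U\subseteq\Ie$. If $U$ meets $\partial G$, we are done. We may therefore assume that $U\subseteq G$, so that $U$ is bounded in $\C^*$.

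By \eqref{eq:open}, each domain $f^n(U)\subseteq F(f)$ has its boundary in $J(f)$, and so is a Fatou component. If two of them were equal, then the orbit of $z_0$ would lie in a finite union of sets that are bounded in $\C^*$, which is impossible since $z_0$ escapes. Hence $U$ is a wandering domain, and Lemma~\ref{lem:wander} applies.

As $\overline U$ is compact, the minimum principle gives $\min_{\partial U}u_N\leqslant u_N(z_0)\leqslant C$. So the nested compact sets $\{z\in\partial U:Q_N(z)\leqslant C\}$ are non-empty, and they have a common point $\zeta$. Then $d(f^n(\zeta),f^n(z_0))\to0$, and hence $\zeta\in\Ie$. Finally, $\zeta\in\overline G\cap J(f)\subseteq\partial G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $Y:=X\cup\{0,\infty\}$. We claim that every non-empty set $E\subseteq Y$ that is open and closed in $Y$ contains $0$ or $\infty$. Suppose that $E$ contains neither. On the sphere, the continuous function
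\[
z\mapsto d(z,E)-d(z,Y\setminus E)
\]
is negative on $E$ and positive on $Y\setminus E$, and in particular at $0$ and $\infty$. So the open set $G$ where it is negative is bounded in $\C^*$ and meets $X$, whereas $\partial G\cap X=\emptyset$. Since $X$ is a union of immediate little escaping sets, this contradicts Proposition~\ref{prop:boundary}.

Now suppose that $Y$ is the disjoint union of two non-empty relatively open sets. By the claim, one of them, $Y^0$, contains $0$, and the other, $Y^\infty$, contains $\infty$. Both are connected, since a further splitting of either would contradict the claim. So they are the components of $Y$. They are neighbourhoods in $Y$ of $0$ and $\infty$, respectively, and so, by Proposition~\ref{prop:exist}, both meet every immediate little escaping set contained in $X$. When $X=I(f)$, both therefore meet every $I_e(f)$.
\end{proof}

\begin{remark}
This proof applies without change when $X$ is any non-empty union of immediate little escaping sets, for instance a single set $\Ie$.
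\end{remark}

\section{Boundaries of wandering domains}\label{sec:three}

We end with the proof of Theorem~\ref{thm:three}, in which $U$ need not be bounded in $\C^*$. We use the following standard facts; see \cite[Sections~4.2 and~4.3]{Ran95}. Suppose that a domain $U$ in the sphere omits a disc, and that $z_0\in U$. Then its harmonic measure $\omega$ at $z_0$ is a probability measure on the spherical boundary of $U$, and has no atoms. Moreover, $u(z_0)=\int u\,d\omega$ for every bounded harmonic function $u$ in $U$ that extends continuously to all but finitely many boundary points.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Since $U$ omits the open set $f(U)$, the facts above apply. In particular, $\omega(\{0,\infty\})=0$, so $\omega(\partial U)=1$. By Lemma~\ref{lem:wander},
\[
\int_{\partial U}Q_N\,d\omega\leqslant\int_{\partial U}u_N\,d\omega=u_N(z_0)\leqslant C,\quad\text{for } N\in\N,
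\]
and the first assertion follows by monotone convergence. Hence $d(f^n(\zeta),f^n(z_0))\to0$ for $\omega$-almost every $\zeta\in\partial U$. If $z_0\in\Ie$, then every such $\zeta$ lies in $\Ie$.
\end{proof}

\end{document}
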